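# Uniform Poincaré duality without bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engel proved Poincaré duality between uniform K-theory and uniform K-homology for boundaryless spin$^c$ manifolds of bounded geometry. We replace bounded geometry by a topological condition, uniform local K-acyclicity, and show that this condition is also necessary for duality to hold on all closed subsets. In particular, duality holds for every complete non-collapsed spin manifold with sectional curvature bounded below. It can fail if non-collapsing is dropped, or if sectional curvature is replaced by Ricci curvature. We also treat manifolds with boundary and manifolds that are not spin$^c$.

## 1. Known and new results

Let $K^u_*(X)$ be Špakula's uniform K-homology [Sp], in the version of [En]. Let $K_u^*(X)=K_{-*}(C_u(X))$, where $C_u(X)$ is the algebra of bounded uniformly continuous functions. Relative groups $K_u^*(X,Y)$ use the ideal $C_u(X,Y)$ of functions vanishing on $Y$. Degrees are taken mod 2.

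To my knowledge, the best previous duality theorem is the following.

**Theorem (Engel [En, §3.4]).** *If $M^m$ is a spin$^c$ manifold of bounded geometry without boundary, then $\cap[M]:K_u^*(M)\to K^u_{m-*}(M)$ is an isomorphism.*

Bounded geometry means positive injectivity radius and bounds on the curvature and all its derivatives, also for the spinor bundle. The class $[M]$ was constructed under these assumptions in [Sp]. Lyko [Ly] has since developed relative uniform K-homology and the classes of uniformly elliptic boundary value problems.

We need three definitions.

* A metric space is **locally doubling** if, for each $R$, its closed $R$-balls are doubling metric spaces with a common constant.
* It is **uniformly locally K-acyclic (ULA)** if for every $r>0$ there is $s\in(0,r)$ such that $\tilde K^*(\bar B_r(x))\to\tilde K^*(\bar B_s(x))$ is zero for all $x$. Here $\tilde K^*$ is ordinary K-theory reduced at $x$. This holds, for example, if $\bar B_s(x)$ always contracts inside $\bar B_r(x)$.
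* Let $M$ be a topological $m$-manifold with a metric, and put $M^\circ=M\setminus\partial M$. A **fundamental class** is an element $\mu\in K_m^u(M^\circ)$ that restricts to a generator of the ordinary group $K_m(V)\cong\mathbb Z$ for every open $V\subset M^\circ$ homeomorphic to $\mathbb R^m$.

**Theorem A.** *Let $M$ be a topological $m$-manifold without boundary, with a complete, locally doubling metric and a fundamental class $\mu$. The following are equivalent.*

*(a) $M$ is ULA.*

*(b) For every closed $Y\subset M$, the map*
$$\cap\mu:K_u^*(Y)\longrightarrow\varinjlim_{\varepsilon\to0}K^u_{m-*}(B_\varepsilon(Y))$$
*is an isomorphism.*

*In particular, (a) implies $K_u^*(M)\cong K^u_{m-*}(M)$.*

**Theorem B.** *Let $M$ be a topological $m$-manifold with boundary, with a complete, locally doubling metric and a fundamental class $\mu$. If $M$ and $\partial M$ are ULA, then $\cap\mu$ gives isomorphisms*
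$$K_u^*(M)\cong K^u_{m-*}(M^\circ),\qquad K_u^*(M,\partial M)\cong K^u_{m-*}(M).$$

**Theorem C.** *Let $M$ be a complete connected Riemannian spin$^c$ manifold without boundary, with Ricci curvature bounded below. Suppose its determinant line bundle has a connection of bounded curvature, which is automatic for a spin structure.*

1. *The Dirac operator defines a fundamental class $[M]$, and Theorem A applies.*
2. *The map $\cap[M]:K_u^*(M)\to K^u_{m-*}(M)$ is an isomorphism if the sectional curvature is bounded below and $\inf_x\operatorname{vol}B_1(x)>0$. It is also an isomorphism if the injectivity radius is positive.*
3. *This map is not surjective for a certain spin surface with $|\sec|\le1$, nor for a certain spin 4-manifold with bounded Ricci curvature and $\inf_x\operatorname{vol}B_1(x)>0$.*

**Theorem D.** *Let $M$ be a connected boundaryless manifold of bounded geometry, not necessarily orientable or spin$^c$. Let $BM\supset SM$ be its unit ball and sphere bundles, with the Sasaki metric. Cap product with the Dirac class of $BM$, followed by projection to $M$, is an isomorphism $K_u^*(BM,SM)\cong K^u_{-*}(M)$.*

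Engel's theorem is a special case of C(2) and is not used in the proofs. Note that the necessity in Theorem A concerns statement (b), not the single case $Y=M$.

**Method.** We localize over the spectrum of $C_u(M)$ and compute the fibres at infinity by a Milnor sequence in parametrized KK-theory. The ULA condition kills the $\lim^1$ term. Fibrewise criteria for K-equivalence are familiar (compare [Da]). The role of uniform local contractibility is suggested by the finiteness theorems of Grove, Petersen and Wu [GPW].

## 2. Dual algebras and localization

Throughout, $X$ is complete and locally doubling, hence proper. For a locally compact space $U$ we write $K_*(U)=KK_*(C_0(U),\mathbb C)$. We use its standard properties [HR, Bl].

Let $uX$ be the spectrum of $C_u(X)$. Bounded Lipschitz functions are dense in $C_u(X)$ and extend from subsets. So $C_u(X)\to C_u(Y)$ is onto for $Y\subset X$, and the closure $\bar Y\subset uX$ equals $uY$.

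### 2.1 Uniform K-homology

A set of operators is *uniformly approximable* if for each $\varepsilon$ there is $k$ such that every member is within $\varepsilon$ of an operator of rank at most $k$.

Let $U\subset X$ be open. An *$(L,R)$-test function for $U$* is an $L$-Lipschitz function $f$ on $X$ with $|f|\le1$, whose support is a compact subset of $U$ of diameter at most $R$. Given a representation of $C_0(U)$ on a separable Hilbert space $H$, define:

* $\mathfrak D_H(U)$: the operators $a$ such that, for all $L,R$, the commutators $[a,f]$ with $(L,R)$-test functions are uniformly approximable;
* $\mathfrak C_H(U)$: the same, with $af$ and $fa$ in place of $[a,f]$.

Then $\mathfrak C_H(U)$ is an ideal in the C\*-algebra $\mathfrak D_H(U)$. Let $Q_H(U)$ be the quotient.

A *uniform Fredholm module* is an $F\in\mathfrak D_H(U)$ whose image in $Q_H(U)$ is a self-adjoint unitary. In degree 0, $H$ is graded and $F$ is odd. The group $K^u_*(U)$ is generated by these modules, modulo unitary equivalence, operator homotopy and additivity.

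If $U$ is dense in $X$, or $X$ is a length space, this is exactly the group that [En] attaches to the metric space $U$. If $U$ is bounded, then $K^u_*(U)=K_*(U)$ by Arzelà–Ascoli. Degenerate modules represent zero. We may compress to the essential subspace of the representation, which then extends to bounded Borel functions on $X$.

Fix a nondegenerate representation of $C_0(X)$ containing every cyclic one with uncountable multiplicity. Put $Q(U)=\varinjlim_HQ_H(U)$, over its separable subrepresentations. The formal part of Paschke duality ([HR, §8.4], [Sp, §4]) gives
$$K^u_*(U)\cong K_{*+1}(Q(U)).$$
Indeed, an ungraded module corresponds to the projection $(1+F)/2$. A graded module corresponds to its off-diagonal unitary, after adding a degenerate module to identify $H^+$ with $H^-$. The identification is immaterial, since the commutant has connected unitary group. The inverse maps are obtained by lifting projections, unitaries and paths of them from $Q_H$ to $\mathfrak D_H$.

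For bounded Lipschitz $g$ we have $f[g,a]=[fg,a]-[f,a]g$. Hence $C_u(X)$ acts centrally on $Q(U)$, which is thus a $C(uX)$-algebra. Multiplication $C_u(X)\otimes Q(U)\to Q(U)$ defines the cap product, as in [En, §3.3].

### 2.2 Localization

For a $C(uX)$-algebra $A$ and a closed set $C\subset uX$, put $A|_C=A/C_0(uX\setminus C)A$. Write $A_\xi=A|_{\{\xi\}}$.

**Lemma 1.** *$Q(U)|_C=\varinjlim_WQ(U\cap W)$, where $W$ runs over the open neighbourhoods of $C$ in $uX$.*

*Proof.* Suppose $g$ is bounded and Lipschitz, $V$ is open, and $U\cap\operatorname{supp}g\subset V\subset U$. Multiplication by $g$ takes test functions for $U$ to multiples of test functions for $V$. Therefore
$$g\,\mathfrak D_H(V)\,g\subset\mathfrak D_H(U),\qquad g\,\mathfrak C_H(V)\,g\subset\mathfrak C_H(U).\tag{1}$$
Given $W$, choose a Lipschitz $g$ with $0\le g\le1$, supported in $W$ and equal to 1 near $C$. For $a\in\mathfrak D_H(U\cap W)$, the element $gag\in\mathfrak D_H(U)$ has the same image in the limit. So the natural map from $Q(U)|_C$ is onto. If $a\in Q_H(U)$ has norm less than $\varepsilon$ in $Q_H(U\cap W)$, then $\|g^2a\|<\varepsilon$ by (1). So the map is injective. ∎

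For $C=\bar Y$, the sets $W\cap X$ are cofinal with the sets $B_\varepsilon(Y)$.

Give $\mathbb R^N$ the sup norm. By Assouad's embedding theorem [He, Ch. 12], there are constants $N,b$ and maps $\phi_x:\bar B_1(x)\to\mathbb R^N$, for $x\in X$, with $\phi_x(x)=0$ and
$$4\,d(y,z)^{1/2}\le|\phi_x(y)-\phi_x(z)|\le b\,d(y,z)^{1/2}.\tag{2}$$

Call a compact Hausdorff space *tame* if it is a finite union of closed sets, each of which embeds in the product of a totally disconnected compact space and a finite-dimensional cube.

**Lemma 2.** *The space $uX$ is tame. Each $\xi\in uX$ equals $\lim_\omega x_n$ for some 8-separated family $(x_n)_{n\in I}$ and some ultrafilter $\omega$ on the countable set $I$. The traces on $X$ of the neighbourhoods of $\xi$ are cofinal with the sets $\bigcup_{n\in I'}B_r(x_n)$, for $I'\in\omega$ and $r>0$.*

*Proof.* By local doubling, a maximal 1-separated set is a finite union of 10-separated sets $\Gamma$. Put $X_\Gamma=\bigcup_{x\in\Gamma}\bar B_1(x)$. By (2) and Lipschitz extension, the charts induce a surjection $C(\beta\Gamma\times[-b,b]^N)\to C_u(X_\Gamma)$. So $\overline{X_\Gamma}$ embeds in $\beta\Gamma\times[-b,b]^N$. These closures cover $uX$.

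If $\xi$ corresponds to $(\omega,y)$, choose in each $\bar B_1(x)$ a point whose image is nearest to $y$. These points are 8-separated and converge to $\xi$ along $\omega$.

If $g\in C_u(X)$ is real and $g(\xi)=1$, then $g>1/2$ on one of the stated sets. Conversely, each stated set has the form $\{g>0\}$ with $g$ bounded Lipschitz and $g(\xi)=1$. ∎

**Lemma 3.** *Let $h^*$ be a contravariant functor on the closed subsets of a tame space, with Mayer–Vietoris sequences. Suppose that $h^*(\bigcap C_i)=\varinjlim h^*(C_i)$ for chains of closed sets. If $h^*$ vanishes on points and on $\emptyset$, then $h^*=0$.*

*Proof.* This is the classical minimal counterexample argument. By Mayer–Vietoris it suffices to treat a closed subset $C$ of $E\times[0,1]^N$, with $E$ totally disconnected. Induct on the number of cube coordinates that are nonconstant on $C$.

Suppose $0\ne a\in h^*(C)$. By Zorn's lemma there is a minimal closed $C'\subset C$ with $a|_{C'}\ne0$. It has at least two points. Cut it into proper closed subsets $C_1,C_2$, along a clopen subset of $E$ or along a coordinate hyperplane. Then $C_1\cap C_2$ is empty or has fewer nonconstant coordinates, so $h^*(C_1\cap C_2)=0$. Thus $h^*(C')\to h^*(C_1)\oplus h^*(C_2)$ is injective, contradicting minimality. ∎

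Applying Lemma 3 to the K-theory of the restrictions of a mapping cone gives:

**Corollary 4.** *Let $\Phi$ be a homomorphism of $C(uX)$-algebras and $C\subset uX$ a closed set. If $\Phi_\xi$ is a K-theory isomorphism for all $\xi\in C$, then so is $\Phi|_C$.*

### 2.3 The duality maps

Let $M$ be a manifold with a complete, locally doubling metric and a fundamental class $\mu$. Represent $\mu$ by a projection $p$ or a unitary $v$ in $Q_H(M^\circ)$. Accordingly, put $\mathcal S=\mathbb C$ or $\mathcal S=C_0(S^1\setminus\{1\})$. Up to sign, $\cap\mu$ is induced by the $C(uM)$-linear homomorphism
$$\Phi:C_u(M)\otimes\mathcal S\to Q(M^\circ),\qquad g\mapsto gp\quad\text{or}\quad g\otimes h\mapsto g\,h(v).$$

The ideal $\mathcal I=C_u(M,\partial M)$ has an approximate unit of Lipschitz functions vanishing near $\partial M$. By (1), $\mathcal IQ(M)\to\mathcal IQ(M^\circ)$ is an isomorphism. So $\Phi$ restricts to
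$$\Phi':C_u(M,\partial M)\otimes\mathcal S\to Q(M),$$
which defines the second map in Theorem B. The fibres of $\Phi$ and $\Phi'$ agree outside $\overline{\partial M}$.

At points of $M$ itself, both are K-theory isomorphisms on fibres. This follows from Lemma 1, the definition of $\mu$, and the vanishing of $K_*$ of a closed half-space. For compact $C\subset M$, Corollary 4 therefore recovers the classical dualities
$$K^*(C)\cong\varinjlim_{W\supset C}K_{m-*}(W\setminus\partial M),\qquad K^*(C,C\cap\partial M)\cong\varinjlim_{W\supset C}K_{m-*}(W).\tag{3}$$
It remains to understand the fibres over $uM\setminus M$.

## 3. The fibres at infinity

Fix a closed, possibly empty, set $X_0\subset X$ and an 8-separated family $(x_n)_{n\in I}$. Use $\phi_{x_n}$ to identify $\bar B_1(x_n)$ with a set $Z_n\subset\mathbb R^N$, and $\bar B_1(x_n)\cap X_0$ with $Y_n\subset Z_n$. For $0<r\le1$ put
$$O_r=(-r,r)^N,\qquad U_n(r)=(Z_n\setminus Y_n)\cap O_r,\qquad U(r)=\bigcup_nU_n(r)\subset X.$$
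By (2), the $U_n(r)$ are open in $X$ and are cofinal with the sets $B_r(x_n)\setminus X_0$, uniformly in $n$.

Let $\Lambda=\ell^\infty(I,\mathbb Z)$. It acts on $K_*^u(U(r))$: a characteristic function acts by discarding the other sets $U_n(r)$. Write $\alpha_n\in K_*(U_n(r))$ for the restriction of a class $\alpha$.

**Proposition 5.** *Let $X$ and $X_0$ be ULA, and let $\nu\in K^u_*(U(r_0))$ be homogeneous. Assume:*

> *(H) For each $r\le r_0$ there is $s<r$ such that, for all $n$, the image of $K_*(U_n(r))\to K_*(U_n(s))$ is $\mathbb Z\nu_n$.*

*Then for each $r\le r_0$ there is $s<r$ such that the image of $K_*^u(U(r))\to K^u_*(U(s))$ is $\Lambda\nu$. Consequently, $\nu$ generates $K_*(Q(X\setminus X_0)_\xi)$ for every $\xi=\lim_\omega x_n$.*

The proof needs two lemmas.

### 3.1 Polyhedral neighbourhoods

Let $C^\delta$ denote the closed $\delta$-neighbourhood of $C$ in $\mathbb R^N$. For a compact set $Z$ and $h=2^{-k}$, put
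$$V_k(Z)=h\mathbb Z^N\cap Z^{h},\qquad P_k(Z)=V_k(Z)^{4h}.$$
Then $Z^{3h}\subset P_k(Z)\subset Z^{5h}$, so the polyhedra $P_k(Z)$ decrease to $Z$. Put
$$U_{n,k}(r)=\big(P_k(Z_n)\setminus P_k(Y_n)\big)\cap O_r.$$
For fixed $k$ and $r$, only finitely many different spaces $U_{n,k}(r)$ occur. For $l\ge k$, inclusions of pairs give maps $K_*(U_n(r))\to K_*(U_{n,l}(r))\to K_*(U_{n,k}(r))$.

**Lemma 6.** *Let $X$ and $X_0$ be ULA, and let $s<r$.*

*(a) There is $k$ such that, for all $n$, the kernel of $K_*(U_n(r))\to K_*(U_{n,k}(r))$ restricts to zero on $U_n(s)$.*

*(b) For each $k$ there is $l\geq k$ such that, for all $n$, the image of $K_*(U_{n,l}(r))$ in $K_*(U_{n,k}(s))$ lies in the image of $K_*(U_n(s))$.*

*Proof.* Applying the ULA condition twice and using the universal coefficient theorem shows that it also holds for reduced K-homology.

Let $(W_n)$ be either $(Z_n)$ or $(Y_n)$. For closed $C\subset[-1,1]^N$, consider the inverse system, as $\delta\to0$,
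$$H(C,\delta)=\bigoplus_nK_*\big((W_n^\delta\setminus W_n)\cap C^\delta\big).$$
We claim it is pro-zero: for each $\varepsilon$, some map $H(C,\delta)\to H(C,\varepsilon)$ vanishes.

First let $C=\{y\}$. The $n$th summand is zero unless some $z\in W_n$ lies within $2\delta$ of $y$. In that case, for $6\delta\le\varepsilon$, the map on this summand factors through the inclusion of pairs
$$\big(\{z\}^{3\delta},\,W_n\cap\{z\}^{3\delta}\big)\subset\big(\{z\}^{\varepsilon/2},\,W_n\cap\{z\}^{\varepsilon/2}\big).$$
We may assume $|z|\le2$, so $d(z,x_n)\le1/4$ and small balls about $z$ lie in the chart. Cubes are contractible. Hence, by (2) and the ULA condition, this inclusion is zero on K-homology for small $\delta$, independently of $n$.

Now let $E$ be a divisible abelian group. The functor $C\mapsto\varinjlim_\delta\operatorname{Hom}(H(C,\delta),E)$ vanishes on points. It is continuous by compactness. It has Mayer–Vietoris sequences, because $\operatorname{Hom}(-,E)$ is exact and the sets $C_1^\delta\cap C_2^\delta$ are cofinal with the sets $(C_1\cap C_2)^\delta$. So it vanishes by Lemma 3. Taking $E\supset H(C,\varepsilon)$ proves the claim.

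Apply the claim to $\bar O_r$ and $\partial O_r$. By the exact sequence of this pair, the system $\bigoplus_nK_*((W_n^\delta\setminus W_n)\cap O_{r-\delta})$ is pro-zero. Hence
$$\bigoplus_nK_*(W_n\cap O_{r-\delta})\to\bigoplus_nK_*(W_n^\delta\cap O_{r-\delta})$$
is a pro-isomorphism. By the five lemma for pro-groups, so is
$$\bigoplus_nK_*\big((Z_n\setminus Y_n)\cap O_{r-\delta}\big)\to\bigoplus_nK_*\big((Z_n^\delta\setminus Y_n^\delta)\cap O_{r-\delta}\big).$$
Its kernel and cokernel are therefore pro-zero. The polyhedra $P_k$ are uniformly cofinal with the $\delta$-neighbourhoods, so these two facts give (a) and (b). ∎

### 3.2 A Milnor sequence

Let $G^k_*(r)$ be the group of sequences $g_n\in K_*(U_{n,k}(r))$ that take only finitely many values. The next lemma does not assume ULA.

**Lemma 7.** *There are $\Lambda$-modules $G_*(r)$, with compatible restriction maps $G_*(r)\to G_*(s)$ and evaluation maps $G_*(r)\to K_*(U_n(r))$, $\alpha\mapsto\alpha_n$, such that:*

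*(i) There is an exact sequence, natural in $r$,*
$$0\to{\varprojlim_k}^1\,G^k_{*+1}(r)\to G_*(r)\to\varprojlim_kG_*^k(r)\to0,$$
*whose last map is induced by the evaluations.*

*(ii) For $s<r$ there are $\Lambda$-linear maps $\Theta:G_*(r)\to K^u_*(U(s))$, compatible with restriction and evaluation. For each $\alpha\in K_*^u(U(r))$ there is $\tilde\alpha\in G_*(r)$ with $\tilde\alpha_n=\alpha_n$ and $\Theta\tilde\alpha=\alpha|_{U(s)}$.*

*(iii) If $q\ge1$ and the classes $a_n\in K_*(U_n(r))$ satisfy $qa_n=0$, then some $\alpha\in G_*(r)$ has $\alpha_n=a_n$ for all $n$.*

*Proof.* **Construction.** Let $T$ be the closure of the set of points $\tau(n)=(V_k(Z_n),V_k(Y_n))_{k\ge1}$ in a countable product of finite sets. A point $t\in T$ specifies finite sets $V_k(t)$, its first entries, and decreasing polyhedral pairs $Z_{t,k}\supset Y_{t,k}$. For fixed $k$ these are locally constant in $t$. They form compact pairs $\mathcal Z_k\supset\mathcal Y_k$ in $T\times\mathbb R^N$. Let $\mathcal Z\supset\mathcal Y$ be the intersections over $k$, and put
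$$A_k(r)=C_0\big((\mathcal Z_k\setminus\mathcal Y_k)\cap(T\times O_r)\big),$$
$$A(r)=\varinjlim_kA_k(r)=C_0\big((\mathcal Z\setminus\mathcal Y)\cap(T\times O_r)\big).$$
The fibre of $A(r)$ at $\tau(n)$ is $C_0(U_n(r))$.

Let $J\subset\prod_{n\in I}B(\ell^2)$ be the ideal of bounded, uniformly approximable sequences. It is a $C(T)$-algebra through $\tau$. It is the closure of the directed union of its corners $\prod_nM_{k_n}(\mathbb C)$ with $k_n$ bounded. Hence $K_0(J)=\Lambda$ and $K_1(J)=0$.

Write $KK^T$ for Kasparov's $C(T)$-linear theory $\mathcal RKK(T;-,-)$ [Kas, 2.19]. Define $KK^T_*(-,J)$ as the direct limit of $KK_*^T(-,J_0)$ over the separable $C(T)$-subalgebras $J_0\subset J$. Put
$$G_*(r)=KK_*^T(A(r),J).$$
Characteristic functions of subsets of $I$ act on $J$ and give the $\Lambda$-action. The coordinate maps $J\to\mathcal K(\ell^2)$ give the evaluations.

**Proof of (i).** We use the following result of Meyer and Nest [MN, §2.4, Proposition 2.6 and Lemma 2.7]. Let $A=\varinjlim A_k$ be separable $C(T)$-algebras. Suppose there are $C(T)$-linear completely positive contractions $A\to A_k$ whose composites back to $A$ converge pointwise to the identity. Then $KK^T(A,J_0)$ has a Milnor sequence. This sequence comes from the mapping telescope, so it is natural in $J_0$ and in the inductive system.

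We construct such contractions. Given $v=v_k\in V_k(t)$, define $v_{j+1}$ for $j\ge k$ as the lexicographically first point of $V_{j+1}(t)$ within $2^{1-j}$ of $v_j$. Such a point exists for $t=\tau(n)$, hence for all $t$. The limit $z_v(t)$ is continuous in $t$ and lies within $4\cdot2^{-j}$ of each $v_j$. So $(t,z_v(t))\in\mathcal Z$.

Normalize the functions $(5\cdot2^{-k}-|y-v|)_+$, for $v\in V_k(t)$, to a partition of unity $\lambda_v(t,y)$ on $\mathcal Z_k$. Put
$$e_k(t,y)=\min\big\{1,\ k\operatorname{dist}\big(y,\,Y_{t,k}\cup(\mathbb R^N\setminus O_r)\big)\big\}.$$
By Dini's theorem, the $e_k\in A_k(r)$ restrict to an approximate unit of $A(r)$. By uniform continuity, the maps
$$f\longmapsto e_k(t,y)\sum_{v\in V_k(t)}\lambda_v(t,y)\,f(t,z_v(t))$$
have the required properties.

Every countable family of subalgebras $J_0$ has an upper bound. So the direct limit over $J_0$ commutes with countable products, and hence with $\varprojlim$ and $\varprojlim^1$. The Milnor sequence therefore holds for $J$.

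It remains to identify its terms. The algebra $A_k(r)$ is a finite sum of algebras $C(T')\otimes C_0(P)$, where $T'\subset T$ is clopen and $P$ is a difference of compact polyhedra. Let $J'$ be the part of $J$ over $I'=\tau^{-1}(T')$. This summand contributes $KK_*(C_0(P),J')$. Since $K_0(J')$ is torsion-free and $K_1(J')=0$, induction over cells shows that the product map
$$K_*(P)\otimes\ell^\infty(I',\mathbb Z)\to KK_*(C_0(P),J')$$
is an isomorphism. The left side is the group of finite-valued sequences in $K_*(P)$. So evaluation identifies $KK^T_*(A_k(r),J)$ with $G^k_*(r)$.

**Proof of (ii).** An $(L,R)$-test function for $U(r)$ is a sum of boundedly many uniformly Lipschitz functions, each supported in one $U_n(r)$. So uniformity need only be checked on the latter functions.

Let $(\mathcal E,F)$ be a $C(T)$-linear Kasparov $(A(r),J_0)$-module. Its evaluations $(H_n,F_n)$ are Fredholm modules over $U_n(r)$. A compact operator on $\mathcal E$ evaluates to a uniformly approximable sequence. Indeed, it suffices to check this for the operators $\theta_{\zeta,\zeta}$, whose evaluations have the same nonzero singular values as those of $\langle\zeta,\zeta\rangle\in J$.

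Let $f$ be an $L$-Lipschitz test function supported in $U_n(s)$. By (2), Lipschitz extension and Arzelà–Ascoli, $f$ is $\varepsilon$-close on $Z_n$ to one of finitely many functions $h_j\in C([-b,b]^N)$, independent of $n$. Moreover, $f$ vanishes on $Y_n$ and outside $O_s$. So $\|e_kf-f\|\le\varepsilon$ for some $k$ depending only on $L$, $\varepsilon$ and $r-s$. Thus $f$ is $2\varepsilon$-close to a fibre of one of the finitely many elements $e_kh_j\in A(r)$. It follows that $\bigoplus_n(H_n,F_n)$ is uniform over $U(s)$. Let $\Theta[\mathcal E,F]$ be its class.

This construction respects sums, operator homotopies and degenerate modules. These generate the homotopy relation in $KK^T$, by the proof for ordinary KK-theory ([Sk], [Bl, §§18.4–18.5]). That proof takes Kasparov products of a homotopy $\mathcal E'$ with Fredholm modules $H'$ over $C[0,1]$. All the resulting cycles live on modules $\mathcal E'\otimes_{C[0,1]}H'$, with $A(r)$ acting on the first factor, so they remain $C(T)$-linear. Hence $\Theta$ is well defined.

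Conversely, let $(H,F)$ represent $\alpha\in K^u_*(U(r))$. Let $\chi_n$ be the characteristic function of $U_n(r)$, and put $F_n=\chi_nF\chi_n$. For $f$ supported in $U_n(r)$,
$$\Big(F-\bigoplus_jF_j\Big)f=(1-\chi_n)[F,f],$$
and similarly on the other side. So $\bigoplus_nF_n$ also represents $\alpha$. After adding zero representations, we may assume that each $\chi_nH$ is $\ell^2$, or $\ell^2\oplus\ell^2$ in the graded case.

The fibres $a_n$ of an element $a\in A(r)$, extended by zero, are equicontinuous on $X$. Approximating by Lipschitz functions and cutting off small values, we can approximate them uniformly by bounded multiples of test functions with a common Lipschitz constant. Hence the sequences $[F_n,a_n]$, $(F_n^2-1)a_n$ and $(F_n-F_n^*)a_n$ lie in $J$.

Let $J_0$ be the intersection of $J$ with the separable C\*-algebra generated by $A(r)$, $(F_n)_n$, $C(T)$ and the constant sequences of compact operators. In the graded case use matrix entries. We obtain a Kasparov module on $J_0$, or on $J_0\oplus J_0$. Its class is the required $\tilde\alpha$.

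**Proof of (iii).** Let $C_q$ be the algebra of functions on the Moore space $S^1\cup_qe^2$ that vanish at the base point. The proof of (i) applies to $A(r)\otimes C_q$. The groups attached to the polyhedra are now finite. So all sequences are finite-valued, and the $\lim^1$ terms vanish. Comparing with the ordinary Milnor sequence for each $n$ gives
$$KK_*^T(A(r)\otimes C_q,J)\cong\prod_nKK_*(C_0(U_n(r))\otimes C_q,\mathbb C).$$
The Bockstein map, induced by $C_0(\mathbb R^2)\subset C_q$, sends the $n$th factor onto the elements of $K_*(U_n(r))$ killed by $q$. Lift each $a_n$, and apply the Bockstein map on the left side. ∎

### 3.3 Proof of Proposition 5

By Lemma 7(ii), it suffices to prove the first assertion for $G_*$, with $\nu$ replaced by $\tilde\nu$. Choose $r>r_1>r_2>r_3>r_4$ such that the pairs $(r,r_1)$ and $(r_3,r_4)$ satisfy (H).

Let $\alpha\in G_*(r)$. On $U_n(r_1)$, the class $\alpha_n$ is an integer multiple of $\nu_n$. Take $k$ from Lemma 6(a) for $r_2<r_1$. The images of $\alpha$ and $\nu$ in $G^k_*(r_1)$ are finite-valued. So there is a *bounded* sequence $c\in\Lambda$ such that $\beta=\alpha-c\nu$ maps to zero in $G^k_*(r_1)$. By Lemma 6(a), $\beta_n=0$ on $U_n(r_2)$ for every $n$. By Lemma 7(i), the restriction of $\beta$ to $G_*(r_2)$ lies in $\varprojlim^1G^k_{*+1}(r_2)$.

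Now combine Lemma 6(b) for $r_3<r_2$ with (H) for $(r_3,r_4)$. For every $k$ there is $l$ such that $K_*(U_{n,l}(r_2))\to K_*(U_{n,k}(r_4))$ has image in $\mathbb Z\nu_n$ for all $n$. Since the sequences are finite-valued, $G^l_*(r_2)\to G_*^k(r_4)$ has image in $\Lambda\nu$.

The submodules $\Lambda\nu\subset G^k_*(r_4)$ form a tower with surjective maps, so this tower has zero $\varprojlim^1$. Our map of towers factors through it as a map of pro-groups, and hence is zero on $\varprojlim^1$. Thus $\alpha=c\nu$ in $G_*(r_4)$.

For the last assertion, Lemmas 1 and 2 represent any class in the fibre by a uniform class on $\bigcup_{n\in I'}U_n(r)$ with $I'\in\omega$. After decreasing $r$, this class equals $c\nu$. The bounded sequence $c$ is constant on some member of $\omega$. ∎

## 4. Proof of Theorem B and of (a)⇒(b)

By Corollary 4, it suffices to show that $\Phi$ and $\Phi'$ are K-theory isomorphisms on the fibre at each $\xi=\lim_\omega x_n$.

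For $\Phi$, take $X=M$, $X_0=\partial M$ and $\nu=\mu$. By (3), an ordinary class on $B_{2r}(x_n)\setminus\partial M$ equals $a\cap\mu$ near $\bar B_r(x_n)$, for some $a\in K^*(\bar B_r(x_n))$. By the ULA condition, $a$ restricts to an integer on $\bar B_s(x_n)$, where $s$ depends only on $r$. This proves (H).

By Proposition 5, $\mu$ generates $K_*(Q(M^\circ)_\xi)$. It has infinite order there, since it has infinite order on every nonempty open subset of $M^\circ$. The domain of $\Phi_\xi$ is $\mathcal S$, and the generator of $K_*(\mathcal S)=\mathbb Z$ maps to $\mu$. So $\Phi_\xi$ is a K-theory isomorphism.

For $\Phi'$, only the points $\xi\in\overline{\partial M}$ remain. There the domain has zero fibre. By Lemma 2 for $\partial M$, we can take $x_n\in\partial M$. For balls $\bar B$ centred at $x_n$ there is an exact sequence
$$\tilde K^{*-1}(\bar B\cap\partial M)\to K^*(\bar B,\bar B\cap\partial M)\to\tilde K^*(\bar B).$$
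Since $M$ and $\partial M$ are ULA, shrinking the radius twice kills the middle group, uniformly in $n$. By the second isomorphism in (3), (H) holds with $X_0=\emptyset$ and $\nu=0$. Hence $K_*(Q(M)_\xi)=0$. ∎

## 5. Proof of (b)⇒(a)

**Lemma 8.** *Let $(x_n)$ be a uniformly separated sequence in $X$, let $s_n\to0$, and let $c_n\in\tilde K_j(\bar B_{s_n}(x_n))$ be arbitrary. Then the $c_n$ have representatives whose direct sum is a uniform Fredholm module over $X$.*

*Proof.* A reduced class has index zero. So it is represented by a unital representation and a self-adjoint involution $F_n$. For $L$-Lipschitz $f$ we have $\|[F_n,f]\|\le2Ls_n$. This is less than $\varepsilon$ for all but finitely many $n$, and Arzelà–Ascoli handles the remaining $n$. ∎

Now let $\partial M=\emptyset$ and assume (b).

**Step 1.** *For every $r$ there are $s<r$ and $q\ge1$ such that $q$ kills the image of $\tilde K_*(\bar B_s(x))\to\tilde K_*(\bar B_r(x))$ for all $x$.*

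Otherwise there are points $x_n$ and classes $c_n\in\tilde K_*(\bar B_{1/n}(x_n))$ whose images $\bar c_n\in K_*(\bar B_r(x_n))$ have order greater than $n$, possibly infinite. Since $M$ is locally contractible, the $x_n$ do not accumulate. Pass to a subsequence that is $4r$-separated, has $1/n<r/2$, and has all $c_n$ of the same degree.

Put $Y=M\setminus\bigcup_nB_r(x_n)$ and $\mathcal I=C_u(M,Y)$. By (b) for $M$ and $Y$, and the five lemma,
$$\Phi_*:K_*(\mathcal I\otimes\mathcal S)\to K_*(\mathcal IQ(M))$$
is an isomorphism.

The algebra $C_0(B_r(x_n))Q(M)$ is a direct summand of $\mathcal IQ(M)$, and compression maps it into the dual algebra of $\bar B_r(x_n)$. For a free ultrafilter $\omega$, we thus get a map to the ultraproduct,
$$e:K_{*+1}(\mathcal IQ(M))\to\prod\nolimits_\omega K_*(\bar B_r(x_n)).$$
Apply Lemma 8 to arbitrary multiples of the $c_n$. Some function in $\mathcal I$ equals 1 on all the balls $\bar B_{1/n}(x_n)$, so the resulting modules define classes in $K_{*+1}(\mathcal IQ(M))$. Hence the image of $e$ contains $\prod_\omega\mathbb Z\bar c_n$. This is uncountable, because the cardinalities of the factors tend to infinity.

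On the other hand, $e\Phi_*$ factors through $K_*(\mathcal I_\omega\otimes\mathcal S)$. Here $\mathcal I_\omega$ is the direct limit, over $I'\in\omega$, of the parts of $\mathcal I$ supported in $\bigcup_{n\in I'}B_r(x_n)$. The algebra $\mathcal I_\omega$ embeds in the continuous functions on the ultralimit of the balls $\bar B_r(x_n)$. That ultralimit is a compact metric space by local doubling. So $\mathcal I_\omega$ is separable and has countable K-theory, a contradiction.

**Step 2.** *The same statement holds for the restrictions $\tilde K^*(\bar B_r(x))\to\tilde K^*(\bar B_s(x))$.*

Open subsets of $M$ are Euclidean neighbourhood retracts. So the inclusion of a closed ball into one of larger radius factors through a finite complex. Using Step 1 twice, for a suitable $s$ we can factor the inclusion as
$$\bar B_s(x)\to P\to P'\to P''\to\bar B_r(x),$$
where $P,P',P''$ are finite complexes, and the two middle maps on reduced K-homology are killed by integers $q,q'$ independent of $x$. The natural exact sequence
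$$0\to\operatorname{Ext}(\tilde K_{*-1}(P),\mathbb Z)\to\tilde K^*(P)\to\operatorname{Hom}(\tilde K_*(P),\mathbb Z)\to0$$
shows that $qq'$ kills the map $\tilde K^*(P'')\to\tilde K^*(P)$.

**Step 3.** Suppose $M$ is not ULA. Then there are $\rho>0$, points $x_n$, and classes $a_n\in\tilde K^*(\bar B_\rho(x_n))$ that are nonzero on $\bar B_{1/n}(x_n)$. As before, we may assume that the $x_n$ are 8-separated and the $a_n$ have the same degree. By Step 2, after decreasing $\rho$, we have $qa_n=0$ for a fixed $q$.

By Lemma 7(iii) and (ii), for small $s$ there is $\alpha\in K^u_*(U(s))$ with $\alpha_n=a_n\cap\mu$. Apply (b) to $Y=\{x_n\}$, for which $K_u^*(Y)=\Lambda$. It gives $\varepsilon>0$ and $c\in\Lambda$ with $\alpha=c\mu$ on $B_\varepsilon(Y)$.

Each $\alpha_n$ is torsion, while $\mu$ has infinite order on every ball. So $c=0$, and $a_n\cap\mu=0$ on $B_\varepsilon(x_n)$. By (3), $a_n$ vanishes on $\bar B_{1/n}(x_n)$ once $1/n<\varepsilon$. This contradiction completes the proof of Theorem A. ∎

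## 6. Riemannian manifolds

### Proof of Theorem C(1)

The Bishop–Gromov inequality shows that $M$ is locally doubling. Let $D$ be the Dirac operator, which is essentially self-adjoint by completeness.

By the Lichnerowicz formula, $D^2-\nabla^*\nabla$ is an endomorphism bounded below. So the kernel of $e^{-2D^2}$ is bounded pointwise by a constant times the scalar heat kernel $p_2$ (Kato's inequality; see [Gü, Ch. VII]). The Li–Yau estimate [LY] gives $p_2(y,y)\le C/\operatorname{vol}B_1(y)$. For every ball $B$ of radius $R$, Bishop–Gromov then gives
$$\|\chi_Be^{-D^2}\|_{HS}^2\le C'\int_B\frac{dy}{\operatorname{vol}B_1(y)}\le C_R.$$
A set bounded in Hilbert–Schmidt norm is uniformly approximable. The functions $\varphi\in C_0(\mathbb R)$ for which $\{\chi_B\varphi(D)\}_B$ is uniformly approximable form a closed ideal. It contains $e^{-x^2}$, so it is all of $C_0(\mathbb R)$. In particular, $F=D(1+D^2)^{-1/2}$ satisfies $F^2-1\in\mathfrak C_H(M)$.

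Put $R_\pm(\lambda)=(D\pm i\sqrt{1+\lambda^2})^{-1}$. Then $F=\frac1\pi\int_0^\infty(R_++R_-)\,d\lambda$ strongly. For an $(L,R)$-test function $f$,
$$[F,f]=-\frac1\pi\sum_\pm\int_0^\infty R_\pm(\lambda)\,c(df)\,R_\pm(\lambda)\,d\lambda,$$
where $c$ is Clifford multiplication. The integrand has norm $O(L/(1+\lambda^2))$ and is Lipschitz in $\lambda$, uniformly in $f$. For fixed $\lambda$ it is uniformly approximable, because $df$ is supported in an $R$-ball. Approximation by Riemann sums gives $F\in\mathfrak D_H(M)$.

So $F$ is a uniform Fredholm module. Its ordinary class is the usual spin$^c$ fundamental class, which is a generator on each Euclidean open set [HR, Ch. 11]. ∎

### Proof of Theorem C(2)

We show that for each $r\le1$ there is $s$ such that every $\bar B_s(x)$ contracts in $\bar B_r(x)$. This is clear if the injectivity radius is positive.

In the other case, suppose that $\bar B_{1/n}(x_n)$ does not contract in $\bar B_r(x_n)$. By the curvature and volume bounds, a subsequence of $(M,x_n)$ converges to a pointed $m$-dimensional Alexandrov space $(X,p)$. We use the pointed form of Perelman's stability theorem [Kap]. For large $n$ it gives open embeddings $\psi_n:B_1(p)\to M$ whose images contain $B_{1/2}(x_n)$, and whose distance from the Gromov–Hausdorff approximations tends to zero.

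In particular, $X$ is a manifold near $p$. Choose $s>0$ and a contractible set $V$ with $B_{2s}(p)\subset V\subset B_{r/2}(p)$ and $s<r/4$. For large $n$,
$$\bar B_s(x_n)\subset\psi_n(V)\subset B_r(x_n),$$
a contradiction. So $M$ is ULA, and Theorem A applies. ∎

### Proof of Theorem C(3)

**A collapsed surface.** Let $M=\mathbb R\times S^1$ with the metric $dt^2+(\cosh t)^{-2}d\theta^2$. Its curvature is $2(\cosh t)^{-2}-1\in(-1,1]$. Since the circles shrink,
$$C_u(M)/C_0(M)\cong C_u(\mathbb R)/C_0(\mathbb R).$$
We have $K^0_u(\mathbb R)=\mathbb Z$: a uniformly continuous projection is close to a smooth one with bounded derivative, and parallel transport trivializes the latter by a Lipschitz unitary. The two six-term sequences now show that $K_u^0(M)$ is countable.

The space $\mathbb R$ is a retract of $M$ by proper Lipschitz maps that are coarse equivalences. So $K_0^u(M)$ contains $K_0^u(\mathbb R)$, which is isomorphic to $K^1_u(\mathbb R)$ by C(2). This group is uncountable. Indeed, the unitaries $e^{i\lambda t}$, $\lambda\in\mathbb R$, have distinct classes, because the determinant of a null-homotopic unitary has a bounded continuous logarithm. Hence $\cap[M]$ is not surjective.

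**A non-collapsed 4-manifold.** Take a periodic infinite connected sum, formed at regular points, of copies of the flat orbifold $T^4/\pm1$. Resolve the $n$th singular point by an Eguchi–Hanson metric of scale $\varepsilon_n\to0$, as in the Kummer construction, interpolating on an annulus of fixed size.

The Eguchi–Hanson metric is Ricci-flat, and on this annulus it differs from the flat metric by $O(\varepsilon_n^4)$ in $C^2$. So the resulting manifold $M$ has bounded Ricci curvature and $\inf_x\operatorname{vol}B_1(x)>0$. It is a connected sum of K3 surfaces, hence spin.

The exceptional spheres $S_n$ have tubular neighbourhoods $W_n\cong T^*S^2$ whose diameters tend to zero. Let $\theta_n\in K_0(C_0(W_n))$ be the Thom class, and let $[S_n]$ be the spin Dirac class of $S_n$. Then $[S_n]$ has index zero, and $\langle\theta_n,[S_n]\rangle=\pm2$. By Lemma 8, $\sum_nn[S_n]$ is represented by a uniform module. Its pairings with the $\theta_n$ are unbounded.

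By uniform continuity, any $a\in K_u^0(M)$ restricts to its rank $d$ on $\overline{W_n}$ for large $n$. So $\langle\theta_n,a\cap[M]\rangle=d\langle\theta_n,[W_n]\rangle$ for large $n$, and this is bounded in $n$. Hence $\cap[M]$ is not surjective. ∎

### Proof of Theorem D

Let $\pi:\Sigma\to M$ be the unit sphere bundle of $TM\oplus\mathbb R$, with the connection metric. It is complete and has bounded curvature. Since
$$T\Sigma\oplus\mathbb R\cong\pi^*(TM\otimes\mathbb C)\oplus\mathbb R,$$
it is spin$^c$ with flat determinant line bundle. Identify $BM$ with the upper hemisphere bundle by a bi-Lipschitz map. By C(1), the Dirac class of $\Sigma$ restricts to a fundamental class of $BM$.

Test functions on $M$ pull back to test functions on $BM$. Composing $\Phi'$ with the resulting map of dual algebras gives a $C(uM)$-linear homomorphism
$$\Psi:C_u(BM,SM)\otimes\mathcal S\to Q(M),$$
which induces the map in the theorem.

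Let $\xi=\lim_\omega x_n$, and let $\varepsilon<1$ be less than half the injectivity radius. Radial parallel transport trivializes $BM$ over $Y=\bigcup_n\bar B_\varepsilon(x_n)$ by uniformly bi-Lipschitz maps. Hence
$$C_u(BM,SM)|_{\bar Y}\cong C_u(Y)\otimes C_0(\mathbb R^m),\qquad m=\dim M,$$
and the Bott class generates the K-theory $\mathbb Z$ of the fibre at $\xi$.

The image of the Bott class under $\Psi$ is a uniform class $\nu$ near $Y$. By the ordinary Thom isomorphism, $\nu$ generates $K_*(B_r(x_n))\cong\mathbb Z$ for all $r\le\varepsilon$. So (H) holds with $X_0=\emptyset$. By Proposition 5, $K_*(Q(M)_\xi)$ is infinite cyclic with generator $\nu$. Corollary 4 finishes the proof. ∎
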